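\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}.}

\title{Counting Maximal Groups without the Reeb Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A group is a set of moving entities that remain connected for a period of time. Buchin, Buchin, van Kreveld, Speckmann, and Staals showed that $n$ entities with trajectories of $\tau$ edges form $O(\tau n^3)$ maximal groups, and that this bound can be attained. We give a short and elementary proof of their theorem. For the upper bound, we recover each maximal group from its starting time and one of its members. For the lower bound, we let entities take turns leaving an otherwise connected crowd. The two arguments give the worst-case number $\Theta(\tau n^2(n-m+1))$ for every minimum group size $m$. We also show how to list all maximal groups, ordinary or robust, in $O(\tau n^3+N)$ time, where $N$ is the size of the output.
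\end{abstract}

\section{Introduction}

Given the recorded movement of animals or people, one often wants to know who travelled with whom, and for how long. Buchin et al.~\cite{BBKSS} formalized the answer as the collection of \emph{maximal groups}. Their main theorem states that the worst-case number of maximal groups is $\Theta(\tau n^3)$. The model has since been adapted to geodesic distances~\cite{KKLSS}, refined for dense crowds~\cite{KLSW}, and related to M\"obius inversion~\cite{KM}.

The original proof of the upper bound builds a Reeb graph, unfolds the part that follows a merge vertex into a tree, and charges groups to the nodes of that tree. The lower bound slides a row of unevenly spaced discs past a stationary row. The spacings have to be tuned so that the events come in rounds of many merges followed by many splits, and the groups are then followed through each round. Van Goethem et al.~\cite{GKLSS} use a rotated grid of trajectories to obtain the lower bound even on a line, a strengthening that we do not address. They also prove that maximal groups with a common ending time are nested or disjoint. Combined with the usual bound on the size of a laminar family, this gives another route to the upper bound.

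\paragraph{Contributions}
The larger simplification is in the lower bound. We keep the two rows of~\cite{BBKSS}, but space both evenly, with explicit coordinates, so that at most one entity is disconnected at any time. Every short run of consecutive absences then yields a maximal group directly from the definition, and no groups have to be tracked through merges and splits.

Our upper bound is a single injection, which needs no Reeb graph, tree, laminar family, or general position assumption. Counting the groups per starting event is the plan of~\cite{BBKSS}. The function that defines our injection is the one in Sibson's pointer representation of a hierarchical clustering~\cite{Sibson}.

The proof also determines the dependence on the minimum group size $m$ over its whole range, whereas the construction in~\cite{BBKSS} is analyzed for $m\le 3n/4$. All comparisons with~\cite{BBKSS} refer to its arXiv version.

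\paragraph{Groups and Maximal Groups}
We use the model of~\cite{BBKSS}. A set $\X$ of $n$ entities moves in the plane, and each entity moves linearly between consecutive time stamps $t_0<\dots<t_\tau$. Two entities are \emph{directly connected} at time $t$ if their distance is at most $2\eps$. They are \emph{together} at time $t$ if they lie in the same component of the graph of direct connections. They \emph{stay together} on an interval if they are together at all its times. For a fixed interval, this is an equivalence relation.

Let $1\le m\le n$ and $\delta\ge0$. A \emph{group} is a pair $(G,I)$, where $I\subseteq[t_0,t_\tau]$ is a closed interval of length at least $\delta$, and $G$ is a set of at least $m$ entities that stay together on $I$. It is \emph{maximal} if no other group $(H,J)$ has $G\subseteq H$ and $I\subseteq J$. Equivalently, a group is maximal if neither coordinate can be enlarged on its own:
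\begin{itemize}
\item[(\textit{i})] every entity that stays together with a member of $G$ on $I$ belongs to $G$, and
\item[(\textit{ii})] $G$ does not stay together on any closed interval that properly contains $I$.
\end{itemize}

\paragraph{Results and Organization}
Section~\ref{sec:count} contains the complete proof of the main theorem (Theorem~\ref{thm:main}) and relies on no outside result. The later sections treat the accompanying algorithmic results. Section~\ref{sec:compute} obtains the $O(\tau n^3+N)$ running time of~\cite{BBKSS} by sorting. Section~\ref{sec:robust} gives the same running time for robust groups, for which~\cite{BBKSS} has $O(\tau n^3\log n+N)$.

\section{Counting the Maximal Groups}
\label{sec:count}

\subsection{The Starting Times}

A \emph{contact} of two entities is a maximal time interval in which they are directly connected.

\begin{lemma}\label{lem:starts}
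Each pair of entities has at most $\tau$ contacts, all of them closed intervals. The maximal groups have at most $1+\tau\binom n2$ distinct starting times.
\end{lemma}

\begin{proof}
Between consecutive time stamps, the distance of a pair is a continuous convex function of time. It is therefore at most $2\eps$ on a single closed interval, or never. This proves the first claim. If $s>t_0$ and no contact starts at $s$, then all direct connections present at $s$ are also present just before $s$. By (\textit{ii}), no maximal group starts at such a time.
\end{proof}

\subsection{The Number of Maximal Groups}

\begin{lemma}\label{lem:lower}
Let $n\ge8$ and $k=\lfloor n/4\rfloor$. For all $\eps>0$, $\delta\ge0$, and $1\le m\le n$, there are $n$ trajectories of $\tau$ edges with at least $\tau(k^2-k+1)\min\{k,\,n-m+1\}$ maximal groups.
\end{lemma}

\begin{proof}
By scaling space and time, we may assume that $2\eps=k+\frac12$ and $\delta\le\frac12$. We describe the first edge, which takes the time interval $[0,k^2]$.

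Place $n-k$ stationary \emph{posts} on the $x$-axis at consecutive odd multiples of $k/2$, in a row that spans $[-k^2,k^2]$. This takes $2k+2\le n-k$ posts, and any others extend the row. Neighbouring posts are at distance $k$, so the row is connected. The remaining entities are \emph{runners} $r_0,\dots,r_{k-1}$, with indices read modulo $k$. For $0\le i<k$, the position of $r_i$ at time $t$ is
\[
\bigl(t-(k+1)i,\;h\bigr),\qquad\text{where}\qquad h^2+\bigl(\tfrac k2-\tfrac14\bigr)^2=(2\eps)^2 .
\]
The runners remain above the row. They are at least $k+1$ apart, so they are never directly connected to each other. By the choice of $h$, a runner is directly connected to a post unless its $x$-coordinate is less than $\frac14$ from a multiple of $k$. The $x$-coordinate of $r_i$ is congruent to $t-i$ modulo $k$. Hence:
\begin{quote}
For each integer $z$, runner $r_z$ is alone during $(z-\frac14,z+\frac14)$. Apart from these absences, all entities are together.
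\end{quote}

Take integers $0\le a<b\le k^2$ with $b-a\le k$, and let
\[
G=\X\setminus\{r_z : a<z<b\},\qquad I=[a+\tfrac14,\;b-\tfrac14].
\]
The set $G$ consists of exactly the entities that stay together with the row on $I$, which gives (\textit{i}). It contains $r_a$ and $r_b$, because $b-a\le k$. Runner $r_a$ is alone just before $I$, and $r_b$ is alone just after $I$, which gives (\textit{ii}). Moreover, $I$ has length at least $\frac12$, and $|G|=n-(b-a)+1$. So we get a different maximal group for each choice of
\[
0\le a\le k^2-k\qquad\text{and}\qquad 1\le b-a\le\min\{k,\,n-m+1\}.
\]
On each later edge, the runners retrace the previous edge backwards. The argument above looked only at times within one edge, so every edge contributes this many groups.
\end{proof}

In this construction only one pair connects or disconnects at a time, so it also satisfies the general position assumption of~\cite{BBKSS}.

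\begin{theorem}\label{thm:main}
Any $n$ entities with trajectories of $\tau$ edges form $O(\tau n^2(n-m+1))$ maximal groups. For all $\eps>0$, $\delta\ge0$, and $1\le m\le n$, this is tight in the worst case. In particular, there are always $O(\tau n^3)$ maximal groups, and there can be $\Omega(\tau n^3)$ whenever $m\le cn$ for a constant $c<1$.
\end{theorem}

\begin{proof}
Tightness is Lemma~\ref{lem:lower}. For the upper bound, note that by (\textit{ii}) a maximal group with one member lasts from $t_0$ to $t_\tau$, so there are at most $n$ of those. We now fix a time $s$ and count the maximal groups with at least two members that start at $s$. Number the entities $1,\dots,n$, and put
\[
f(y)=\sup\{\,u\in[s,t_\tau] : y\text{ stays together with some entity }x<y\text{ on }[s,u]\,\},
\]
where $\sup\emptyset=-\infty$.

Let $(G,[s,t])$ be one of these groups. Every member $y\ne\min G$ has $f(y)\ge t$. Suppose that all these inequalities are strict. Then, for some $u>t$, each such $y$ stays together on $[s,u]$ with a smaller entity, and that entity is in $G$ by (\textit{i}). Passing repeatedly to a smaller entity leads from any member to $\min G$. So $G$ stays together on $[s,u]$, contrary to (\textit{ii}).

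Hence $t=f(y)$ for some member $y\neq\min G$. By (\textit{i}), $G$ is the set of entities that stay together with $y$ on $[s,f(y)]$. Thus $y\in\{2,\dots,n\}$ determines the group, and we have counted at most $n-1$ groups. With Lemma~\ref{lem:starts}, this proves the bound $O(\tau n^3)$.

To bring in $m$, let $(G^*,[s,t^*])$ be one of the counted groups that ends last, and choose the numbering so that the members of $G^*$ come first. Every $y\in G^*\setminus\{1\}$ has $f(y)\ge t^*$, so the only counted group it can determine is $(G^*,[s,t^*])$. Each other group is determined by one of the at most $n-m$ entities outside $G^*$. In total there are at most $n+\bigl(1+\tau\binom n2\bigr)(n-m+1)$ maximal groups.
\end{proof}

\section{Computing the Maximal Groups}
\label{sec:compute}

We first tabulate the components over time, and then sort the entities by the sequence of components that they visit. The second part adapts the positional Burrows--Wheeler transform of Durbin~\cite{Durbin}, in the way that Alanko et al.~\cite{ABCPS} use it to list maximal perfect haplotype blocks. We work on a real RAM and use one standard tool: an array of length $n$ can be preprocessed in $O(n)$ time so that the position of a minimum in any given range can be found in $O(1)$ time~\cite{BF}.

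\subsection{Computing the Components}

Cut the time span at $t_0$, at $t_\tau$, and at all endpoints of contacts. We call the cut points and the open intervals between them \emph{steps}, and number them $1,\dots,K$ in order, where $K=O(\tau n^2)$. The graph of direct connections is constant during a step. We add dummy steps $0$ and $K+1$ in which every entity is alone. Our goal is a label $c_j(x)\in\{1,\dots,n\}$ for the component of each entity $x$ in each step $j$.

The contacts of each pair can be computed in temporal order in $O(\tau)$ time. Merging these lists sorts all endpoints in $O(\tau n^2\log n)$ time. We go through the endpoints and insert or delete one edge at a time, with insertions first in case of ties. This gives a sequence of $O(\tau n^2)$ graphs that includes the graphs of steps $1,\dots,K$.

Divide the sequence into batches of $n$ consecutive graphs. For each batch, we spend $O(n^2)$ time to find a spanning forest of the edges that are present throughout it, in the spirit of sparsification~\cite{EGIN}. Each graph in the batch has the same components as this forest with at most $n$ edges added, so a depth-first search labels it in $O(n)$ time. All labels are thus found in $O(\tau n^3)$ time.

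\subsection{Reporting the Groups}

Contacts are closed, so entities that are together in an open step are also together at both its ends. Every maximal run of steps in which a set is together therefore forms a closed time interval. By (\textit{i}) and (\textit{ii}), the maximal groups with at least two members correspond to the sets $G$ and runs of steps $a,\dots,b$, of sufficient size and duration, such that
\begin{itemize}
\item[(A)] $G$ is an equivalence class under agreement in $c_a,\dots,c_b$, and $c_{b+1}$ is not constant on $G$;
\item[(B)] $c_{a-1}$ is not constant on $G$.
\end{itemize}

\paragraph{Sorting the Entities}
For $a=K+1,K,\dots,1$, we maintain the entities $x_1,\dots,x_n$ in the lexicographic order of the words $c_a(x)\cdots c_{K+1}(x)$. We also store the first step $e_i\ge a$ in which $x_i$ and $x_{i+1}$ are apart, and set $e_0=e_n=0$. Since the words are sorted, for $l<r$ the first step from $a$ onwards in which $x_l$ and $x_r$ are apart is
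\[
e(l,r)=\min\{e_l,\dots,e_{r-1}\}.
\]
Initially $e_1=\dots=e_{n-1}=K+1$. To go from $a+1$ to $a$, we apply a stable bucket sort with key $c_a$. Two new neighbours get the value $a$ if their keys differ. Otherwise they get the value $e(l,r)$ of their old positions, which is one range minimum query.

\paragraph{Finding the Groups}
Entities whose words share a prefix are consecutive. So the sets that satisfy (A) for the current $a$ are exactly the ranges $x_l,\dots,x_r$ with $l<r$ and
\[
e(l,r)>\max\{a,\;e_{l-1},\;e_r\},
\]
and then $b=e(l,r)-1$. We call these ranges \emph{blocks}.

Start with the whole list, and recursively cut each range of two or more entities between positions $i$ and $i+1$, where $e_i$ attains the minimum for that range. This visits $2n-1$ ranges. It visits every block, because a range that properly contains a block also contains one of its borders, whose value is smaller than all values inside the block. Such a range is therefore not cut inside the block.

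For each visited range we test in $O(1)$ time whether it is a block, whether it has sufficient size and duration, and whether it satisfies (B). For (B) we use prefix counts of the positions $i$ with $c_{a-1}(x_i)\ne c_{a-1}(x_{i+1})$. We report the ranges that pass. Finally, if $m=1$ and $t_\tau-t_0\ge\delta$, the maximal groups with one member are the entities $x_i$ with $\max\{e_{i-1},e_i\}\le K$ at $a=1$.

\paragraph{Analysis}
Each value of $a$ costs $O(n)$ time, plus the time to write out the groups that start in step $a$. Every maximal group is reported exactly once. This proves the following.

\begin{theorem}\label{thm:alg}
The maximal groups of $n$ entities with trajectories of $\tau$ edges can be listed in $O(\tau n^3+N)$ time, where $N$ is their total size.
\end{theorem}

\section{Robustness}
\label{sec:robust}

To ignore short interruptions, Buchin et al.\ introduce a parameter $\alpha\ge0$. In the definition that they adopt, two entities count as directly connected at time $t$ if their distance is at most $2\eps$ at some time in $[t-\alpha/2,\,t+\alpha/2]$. The resulting groups are called \emph{robust}.

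\begin{theorem}
For every $\alpha\ge0$, there are $O(\tau n^2(n-m+1))$ maximal robust groups. They can be listed in $O(\tau n^3+N)$ time, where $N$ is their total size.
\end{theorem}

\begin{proof}
Widen each contact by $\alpha/2$ at both ends, clip it to $[t_0,t_\tau]$, and merge intersecting intervals of the same pair. This takes $O(\tau)$ time per pair and yields the contacts under the relaxed definition. Each pair still has at most $\tau$ contacts, all of them closed. The upper bound in Theorem~\ref{thm:main} and the algorithm of Theorem~\ref{thm:alg} use no other property of the motion.
\end{proof}

\section{Concluding Remarks}

The cubic bound is the product of $O(\tau n^2)$ starting times and $O(n)$ choices of a member. Geometry enters only in the first factor. In any graph on $n$ vertices whose edges are present during a total of $E$ closed intervals, the same proof gives at most $n+(E+1)(n-m+1)$ maximal groups. The upper bound therefore also holds in every dimension and for trajectories with different time stamps, since each pair then still has $O(\tau)$ contacts.

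\end{document}
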